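\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dx}{\Delta x}
\newcommand{\uDx}{u_{\Dx}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\osc}{osc}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{maincorollary*}{Main Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Validity of the modified equation]{Validity of the modified
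equation for monotone difference approximations to degenerate
convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study semi-discrete monotone schemes for strongly degenerate
convection-diffusion equations in one space dimension. We prove that the
numerical solution lies within $\cO(\Dx^{2/3}\abs{\log\Dx}^{3/2})$, in
$L^1_{\mathrm{loc}}$, of the solution of the modified equation, although
both may be at distance $\Dx^{1/2}$ from the entropy solution. The flux
need not be convex, and nothing is assumed about the structure of the
solution. For conservation laws, with or without linear diffusion, the
estimate holds for all data of bounded variation, uniformly in the
diffusion. In two space dimensions we show that no such estimate holds
with an exponent larger than $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

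This paper is about monotone difference schemes for the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t+f(u)_x=A(u)_{xx}, & x\in\R,\ 0<t<T,\\
u(x,0)=u_0(x), & x\in\R.
\end{cases}
\end{equation}
The coefficient $a=A'\ge0$ may vanish on whole intervals. Thus
\eqref{eq:main} includes scalar conservation laws, as well as standard
models of sedimentation and two-phase flow. Its solutions develop shocks,
and are understood in the entropy sense of Kru\v{z}kov \cite{Kruzkov} and
Carrillo \cite{Carrillo}.

Monotone schemes converge to the entropy solution \cite{CM,EK1}. For
conservation laws, Kuznetsov \cite{Kuznetsov} obtained the $L^1$ rate
$\Dx^{1/2}$, which cannot be improved for data of bounded variation
\cite{Sabac}. For \eqref{eq:main}, Karlsen, Koley and Risebro \cite{KKR}
proved the rate $\Dx^{1/11}$. Karlsen, Risebro and Storr{\o}sten raised
this to $\Dx^{1/3}$ \cite{KRS1}, the best published rate we know of, and
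obtained $\Dx^{2/(19+d)}$ in $d$ dimensions \cite{KRS2}.

The starting point of \cite{KKR} is the expectation that a first order
scheme behaves like a viscous regularization, for which the rate $1/2$ is
known \cite{CG,EK2}. Indeed, Taylor expansion shows that such a scheme is
formally second order accurate for its \emph{modified equation}
\begin{equation}\label{eq:mod}
w_t+f(w)_x=A(w)_{xx}+\Dx\,\bigl(\beta(w)w_x\bigr)_x,\qquad w(x,0)=u_0(x),
\end{equation}
where $\beta$ is the numerical viscosity. This principle has guided the
design of schemes for fifty years \cite{WH,HHL}. It was justified by
Hedstrom \cite{Hedstrom} for linear advection, and by Goodman and Majda
\cite{GM} for shock wave solutions of an upwind scheme. For general
solutions it is far from evident. A shock is only a few cells wide, and
inside it the neglected terms are as large as the retained ones. If
$A\neq0$, one also neglects a term of the form $\Dx^2A(u)_{xxxx}$, and for
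this reason the relevance of the viscous model was questioned in
\cite{KRS1}. We know of no earlier result showing, for general solutions
of a nonlinear conservation law, that the numerical solution $\uDx$ is any
closer to $w$ than to $u$.

Our main result is that it is closer:
\begin{equation*}
\int_{-L}^{L}\abs{\uDx(x,t)-w(x,t)}\,dx\le C\,\Dx^{2/3}\abs{\log\Dx}^{3/2}.
\end{equation*}
This holds for the Godunov, Engquist--Osher and Lax--Friedrichs schemes,
among others. Up to this remainder, the error of the scheme is therefore
\emph{equal} to the viscous error $w-u$. In particular, the scheme
converges at a rate $r<2/3$ if and only if the regularization does. The
rate $1/2$ expected in \cite{KKR} is a special case, under the assumptions
of Section~\ref{sec:prelim}. The restriction to one dimension is
essential: for Godunov's scheme in the plane, the distance between $\uDx$
and $w$ can be of order $\Dx^{1/2}$.

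A direct doubling of the variables charges the full truncation error in
every shock layer, and so stops at the exponent $1/2$. We use instead the
family of distances
\[
k\longmapsto\int\Bigl(\min_{[x,x+k]}\uDx-\max_{[x,x+k]}w\Bigr)_+dx .
\]
This function is convex. Its second derivative measures how much of the
variation of $\uDx$ is displaced by $k$ relative to $w$, so a displaced
shock produces a corner in its graph. A parabola touching the graph from
above avoids the corners. We exploit this by an argument of
Aleksandrov--Bakelman--Pucci type, in the spirit of Krylov \cite{Krylov}
and Tso \cite{Tso}, in the variable $k$. The truncation error then has to
be paid only where the solution is fairly flat, and there it is small.

Section~\ref{sec:prelim} contains the definitions, the known facts that we
use, and the statement of the main theorem. The proof is given in
Section~\ref{sec:proof}, and the two-dimensional example in
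Section~\ref{sec:test}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A bounded function $u\in C([0,T];L^1_{\mathrm{loc}}(\R))$ is an entropy
solution of \eqref{eq:main} if $u(\cdot,0)=u_0$,
$A(u)_x\in L^2_{\mathrm{loc}}$, and
\begin{equation}\label{eq:kato}
\abs{u-v}_t+\bigl(\sgn(u-v)(f(u)-f(v))\bigr)_x\le\abs{A(u)-A(v)}_{xx}
\end{equation}
in the sense of distributions for every constant $v$.
\end{definition}

The definition also applies to \eqref{eq:mod}. The following results can
be found in \cite{Carrillo,CG,KR,MT}.

\begin{theorem}
Let $f$ and $A$ be Lipschitz continuous, with $A$ nondecreasing. For
bounded $u_0$ there is a unique entropy solution. It obeys the maximum
principle, and its total variation does not increase. Any two entropy
solutions $u$, $v$ satisfy \eqref{eq:kato}. If $\tilde u$ is the solution
with $a$ replaced by $\tilde a$, then
\begin{equation}\label{eq:CG}
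\norm{u(\cdot,t)-\tilde u(\cdot,t)}_{L^1(\R)}\le
C\sqrt t\,\bigl\|\sqrt a-\sqrt{\tilde a}\bigr\|_{L^\infty}\abs{u_0}_{BV}.
\end{equation}
\end{theorem}

Let $I_j=((j-\frac12)\Dx,(j+\frac12)\Dx]$ and
$D^\pm v_j=\pm(v_{j\pm1}-v_j)/\Dx$. The scheme is
\begin{equation}\label{eq:scheme}
\frac{d}{dt}u_j+D^-F(u_j,u_{j+1})=D^-D^+A(u_j),\qquad
u_j(0)=\frac1{\Dx}\int_{I_j}u_0\,dx,
\end{equation}
and $\uDx(x,t)=u_j(t)$ for $x\in I_j$. We fix a compact interval
$\mathcal I$ containing the closed range of $u_0$ in its interior, and
assume the following on $\mathcal I$.

\begin{enumerate}[label=\textbf{A}.\arabic*]
\item\label{A1} The functions $f'$, $\beta$ and $F$ are Lipschitz
continuous, $F$ is nondecreasing in its first and nonincreasing in its
second argument, and
\[
F(u,v)=\frac{f(u)+f(v)}2-\int_u^v\beta(\xi)\,d\xi+\cO(\abs{u-v}^2).
\]
\item\label{A2} The function $A$ is Lipschitz continuous and $a=A'\ge0$.
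There is a finite set $\Sigma$ such that $a$ is monotone in a
neighbourhood of each point of $\Sigma$, and on each component of
$\mathcal I\setminus\Sigma$ it is either identically zero, or positive and
locally Lipschitz continuous.
\item\label{A3} We have $u_0\in BV(\R)$, and there is an $N$ such that
$\abs{\one_{\{u_0>\xi\}}}_{BV}\le N$ for almost every $\xi$ in a
neighbourhood of $\Sigma$.
\end{enumerate}

Assumption \ref{A1} implies $\abs{f'}\le2\beta$. It holds for the
Lax--Friedrichs flux, where $\beta$ is constant, and for the
Engquist--Osher flux, where $\beta=\abs{f'}/2$. It also holds for
Godunov's flux with $\beta=\abs{f'}/2$. Indeed, the last two fluxes agree
unless $f'$ vanishes between $u$ and $v$, and then both equal
$f(u)+\cO(\abs{u-v}^2)$.

Assumption \ref{A2} allows $a$ to jump, or to vanish to any order, at the
ends of its intervals of degeneracy. Assumption \ref{A3} holds for all
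bounded piecewise monotone data. If $A$ is linear we take
$\Sigma=\emptyset$, and \ref{A3} only says that $u_0\in BV(\R)$.

\begin{lemma}\label{lem:facts}
The scheme \eqref{eq:scheme} obeys the maximum principle and does not
increase the total variation. If $u$ and $v$ are two solutions of the
scheme, or of \eqref{eq:mod}, then
\begin{equation}\label{eq:weight}
\int_\R\abs{u-v}(x,t)\,e^{-\sqrt{1+x^2}}dx\le
Ce^{Ct}\int_\R\abs{u_0-v_0}\,e^{-\sqrt{1+x^2}}dx .
\end{equation}
Adding $\eps D^-D^+u_j$ to the right-hand side of \eqref{eq:scheme}
changes $\uDx(\cdot,t)$ by at most $C\sqrt{\eps t}\abs{u_0}_{BV}$ in
$L^1(\R)$.
\end{lemma}

\begin{proof}
The first statements are standard consequences of \eqref{eq:kato} and its
discrete counterpart. For the last one, let $\tilde u_j$ solve the altered
scheme and put $H_k=\Dx\sum_j\abs{\tilde u_{j+k}-u_j}$. By monotonicity,
$\dot H_k\le\eps D^-D^+H_k$. Moreover
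$H_k(0)\le\abs k\Dx\abs{u_0}_{BV}$. Hence
$H_k(t)\le\abs{u_0}_{BV}\bigl(r+(k^2\Dx^2+2\eps t)/r\bigr)$ for every
$r>0$. Take $k=0$ and $r=\sqrt{\eps t}$.
\end{proof}

\begin{maintheorem*}
Assume \ref{A1}--\ref{A3}. Let $\uDx$ be defined by \eqref{eq:scheme}, and
let $w$ be the entropy solution of \eqref{eq:mod}. For all $L,T>0$ there
is a constant $C$ such that, for $0<\Dx\le1/2$,
\begin{equation*}
\int_{-L}^L\abs{\uDx(x,t)-w(x,t)}\,dx\le C\,\Dx^{2/3}\abs{\log\Dx}^{3/2}
\quad\text{for } t\le T .
\end{equation*}
The constant depends on $u_0$ only through its range, its total variation,
and the number $N$ and the neighbourhood in \ref{A3}. If $A(u)=\eta u$
with $0\le\eta\le1$, then $C$ is independent of $\eta$.
\end{maintheorem*}

The triangle inequality and \eqref{eq:CG} give the following consequence.

\begin{maincorollary*}
Assume \ref{A1}--\ref{A3}, and let $u$ be the entropy solution of
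\eqref{eq:main}. At every time $t\le T$,
\[
\norm{\uDx-u}_{L^1(-L,L)}=\norm{w-u}_{L^1(-L,L)}
+\cO\bigl(\Dx^{2/3}\abs{\log\Dx}^{3/2}\bigr).
\]
Thus, for $r<2/3$, one of these errors is $\cO(\Dx^r)$ if and only if the
other is. Both are $\cO(\Dx^{1/2})$.
\end{maincorollary*}

For the Lax--Friedrichs flux, \eqref{eq:mod} is the usual viscous
regularization. Hence the viscous rates above $1/2$ for piecewise smooth
solutions, proved in \cite{TT} for convex and in \cite{TTX} for nonconvex
fluxes, carry over to the scheme for all exponents below $2/3$. The
theorem also shows that the Godunov and Engquist--Osher solutions differ
by $\cO(\Dx^{2/3}\abs{\log\Dx}^{3/2})$. We do not know whether the
exponent $2/3$ is optimal. We treat neither time discretizations nor
isolated zeros of $a$ inside the range of the data.

\section{Proof of the main theorem}\label{sec:proof}

We write $h=\Dx$ and $\ell=\abs{\log h}$, and we may assume that $h$ is
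small. The notation $X\lesssim Y$ means $X\le CY$, with $C$ as in the
theorem.

\subsection{Reductions}
We modify the problem in four steps.

First, we replace $\beta$ by $\beta+h^{1/3}$ and $F(u,v)$ by
$F(u,v)-h^{1/3}(v-u)$. This adds the diffusion $h^{4/3}$ to both problems.
By \eqref{eq:CG} and Lemma~\ref{lem:facts}, the solutions change by
$\cO(h^{2/3})$.

Second, we choose an integer $P$ with $0\le Ph-2(L+\ell)\le1$, and replace
$u_0$ by the periodic extension of its restriction to $[-Ph/2,Ph/2)$.
Third, we convolve these data with a Gaussian of variance $h^2$. By
\eqref{eq:weight}, these two steps change the solutions by $\cO(h)$ in
$L^1(-L,L)$.

Fourth, we mollify $f$, $\beta$ and $A$, and mollify $F$ with the same
kernel in the direction $(1,1)$. This preserves \ref{A1}. For fixed $h$,
both solutions converge as the mollification is removed, by compactness
and uniqueness. All our bounds will be independent of it. We may therefore
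assume that $w$ is smooth.

From now on we measure space and time in units of $h$, and call the space
variable $y$. The two problems become
\begin{equation}\label{eq:scaled}
\dot u_j+\cF(u_j,u_{j+1})-\cF(u_{j-1},u_j)=0,\qquad w_t+f(w)_y=B(w)_{yy},
\end{equation}
for $0<t<T/h$, with period $P\lesssim\ell/h$. Here $b=B'=\beta+a/h$, the
flux $\cF(u,v)=F(u,v)-(A(v)-A(u))/h$ is monotone, and
\begin{gather}
h^{1/3}\le b\lesssim h^{-1},\qquad \abs{f'}\le2b,\label{eq:b}\\
\cF(u,v)=\tfrac12\bigl(f(u)+f(v)\bigr)-\bigl(B(v)-B(u)\bigr)
+\cO(\abs{u-v}^2).\label{eq:cons}
\end{gather}
Sums over $j$ and integrals in space are over one period unless a domain
is shown. Let $\bar u=u_j$ on $(j-\frac12,j+\frac12]$. Then
$\int\bar u=\int w$, and we have to prove
\begin{equation}\label{eq:goal}
\int\abs{\bar u-w}\,dy\lesssim\delta,\qquad\text{where }\
\delta=\lceil h^{-1/3}\ell^{3/2}\rceil .
\end{equation}
We also put $\Gamma=1/\delta$.

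The variations of $\bar u$ and $w$ over a period are $\cO(1)$. The flux
$f(w)-B(w)_y$ obeys the maximum principle, and $\abs{w_y}\lesssim1$
initially. Hence $\abs{B(w)_y}\lesssim1/h$.

Assumptions \ref{A2} and \ref{A3} will be used in the following form,
which survives the reductions. There are fixed neighbourhoods
$J\Subset J'$ of $\Sigma$, each a finite union of intervals, such that $a$
is monotone on each component of $J'$. On each interval complementary to
$J$, either $a=0$, or $a\gtrsim1$ and $\abs{a'}\lesssim1$. Finally,
$w(\cdot,t)$ takes almost every value in $J'$ at most $N+1$ times per
period, since the number of sign changes of $w-\xi$ does not increase in
time \cite{Angenent}. For
\[
g=\log(1+a/h)
\]
it follows that
\begin{equation}\label{eq:g}
\int\abs{g(w)_y}\,dy\lesssim\ell,\qquad \abs{g'}\le\vartheta g'+C,
\end{equation}
where $\vartheta$ is a fixed Lipschitz function, equal to $1$ or $-1$ on
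each component of $J$. If $a$ is constant, \eqref{eq:g} is trivial.

\subsection{Estimates for the modified equation}
All the regularity that we need will come from $w$. Set
\[
s=w_y,\qquad \lambda=B(w)_y=b(w)s,\qquad \rho=\abs\lambda e^{-g(w)},\qquad
\cR=\{\rho>h^4\}.
\]
Note that $\rho\lesssim\abs s$ and
$\{\abs\lambda\ge h^2\}\subset\cR\subset\{\abs\lambda>h^4\}$. On $\cR$,
let $\sigma=-w_t/s$ be the speed of the level curves, and let $\mu$ be the
truncation of $\lambda_y/s=f'(w)-\sigma$ to $[-h^{-2},h^{-2}]$. Define on
$\cR$
\[
\Phi=\frac{b\,\lambda_y^2}{\abs\lambda(\abs\lambda+a+h)},\qquad
S=\abs{s\sigma_y}\one_{\{\abs\sigma\le2h^{-2}\}},\qquad
q=\mu\min(\rho,\Gamma),
\]
and extend these by zero. Here and below, $a$, $b$ and $g$ are evaluated
at $w$. The local error will be measured by the density
\[
M=h+\abs s+\gamma+\Phi+\delta S+\delta\abs{qg_y},\qquad
\gamma(y)=\int_{y-64}^{y+64}\bigl(\abs s+\abs{g_y}\bigr)\,dy' .
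\]
Since $(a+h)/\abs\lambda=h/\rho$ and $h\le\Gamma$, we have on $\cR$
\begin{equation}\label{eq:pt1}
\abs{\frac{q\lambda_y}{\lambda}}\le2\Gamma\Phi,\qquad
\abs{\mu_y}\le C\abs s+\frac S{\abs s},\qquad
\abs{\lambda_y-\mu s}\le\frac{h^2\lambda_y^2}{\abs s}\lesssim\Gamma\Phi .
\end{equation}
As $\rho_y/\rho=\lambda_y/\lambda-g_y$, the first two inequalities give
\begin{equation}\label{eq:pt2}
\abs{q_y}\lesssim\Gamma M\quad\text{on }\cR .
\end{equation}

\begin{lemma}\label{lem:global}
We have
$\displaystyle\int_h^{T/h}\!\!\int M\,dy\,dt\lesssim\ell^2\delta h^{-2/3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, the first three terms of $M$ contribute $\cO(\ell/h)$.
Note that $1/h\le\delta h^{-2/3}$.

\emph{The term $\Phi$.} Let $\psi\in C^2$, $e\in C^{1,1}$ and
$\theta(\lambda)=\lambda e'(\lambda)-e(\lambda)$. Using
$\lambda_t=(bw_t)_y$ and integrating by parts, we find that the derivative
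of $\int\psi(w)e(\lambda)$ is
$-\int w_t(\psi'\theta+\psi be''\lambda_y)$. Since $w_t=\lambda_y-f's$,
this gives
\begin{equation}\label{eq:energy}
\frac d{dt}\int\psi(w)e(\lambda)+\int\psi\,b\,e''\lambda_y^2
=-\int\theta(\lambda)\bigl(\psi'\lambda_y+\psi f''s\bigr).
\end{equation}
Take first $\psi=1$, $e''=1/(\abs\lambda+h^4)$ and $e(0)=e'(0)=0$. Then
$0\le e\lesssim\ell\abs\lambda$ and $0\le\theta\le\abs\lambda$. We have
$\int\abs\lambda\lesssim1/h$, and the $L^2$ estimate for $w$ gives
$\iint\lambda s\lesssim P$. Therefore
\begin{equation}\label{eq:E1}
\iint\frac{b\lambda_y^2}{\abs\lambda+h^4}\,dy\,dt\lesssim\frac\ell h .
\end{equation}
We claim that for every $r\ge h$,
\begin{equation}\label{eq:E2}
\iint_{\{\abs\lambda\le r,\ a\le r\}}
\frac{b\lambda_y^2}{\abs\lambda+h^4}\,dy\,dt\lesssim\frac{r\ell}h .
\end{equation}
By \eqref{eq:E1} we may assume that $r$ is small. Then the set of levels
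$\{a\le r\}$ has a bounded number of boundary points, all in $\bar J$.
Choose $0\le\psi\le1$ with $\abs{\psi''}\lesssim r^{-2}$, equal to $1$ on
$\{a\le r\}$ and supported in $\{a\le r\}\cup Z$, where $Z\subset J'$ and
$\abs Z\lesssim r$. If $a$ is constant, take $\psi\equiv1$ or
$\psi\equiv0$. By the bound on the number of crossings,
$\int_{\{w\in Z\}}\abs s\lesssim r$. Hence
\[
\int\psi\abs\lambda\lesssim r/h,\qquad \int\abs{\psi''s}\lesssim1/r .
\]
Let $e$ be even with $e''=\one_{\{\abs\lambda\le r\}}/(\abs\lambda+h^4)$,
and fix the additive constant so that $\theta=0$ for $\abs\lambda\ge r$.
Then $-r\le\theta\le0$ and $0\le e\lesssim\ell\abs\lambda+r$, so
$\int\psi e\lesssim r\ell/h$. The primitive $\int_0^\lambda\theta$ is
bounded by $r^2$. After an integration by parts in its first term, the
right-hand side of \eqref{eq:energy} is therefore $\cO(r)$. This proves
\eqref{eq:E2}. Dividing by $r$ and summing over dyadic $r\in[h,C/h]$, we
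obtain
\begin{equation}\label{eq:Phi}
\iint\Phi\lesssim\ell^2/h .
\end{equation}

\emph{The term $S$.} We use a weighted form of the curve shortening
estimate of Bianchini and Bressan \cite{BB}. For each $k\in\R$, the
function $z=w_t+ks$ solves $z_t+(f'z)_y=(bz)_{yy}$. Hence, for $t<t'$,
\begin{equation}\label{eq:short}
\int\abs{z(y,t')}\,dy+2\int_t^{t'}\sum_{\{y:\,z=0\}}b\abs{z_y}\,dt''
\le\int\abs{z(y,t)}\,dy .
\end{equation}
In particular, $\int\abs{w_t}$ is nonincreasing. By \eqref{eq:E1} and the
Cauchy--Schwarz inequality,
$\int_0^t\int\abs{\lambda_y}\lesssim(\ell t/h)^{1/2}$. Thus
\begin{equation}\label{eq:wt}
\int\abs{w_t(y,t)}\,dy\lesssim K,\qquad K=\bigl(\ell/(ht)\bigr)^{1/2}.
\end{equation}
At a point of $\cR$ where $\sigma=k$ we have $z=0$ and
$\abs{z_y}=\abs{s\sigma_y}$. We integrate \eqref{eq:short} against
$dk/(K^2+k^2)$ over $\abs k\le2h^{-2}$, with $t'=\min(2t,T/h)$. The area
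formula gives
\[
\int_t^{t'}\!\!\int_\cR\frac{b\,S^2}{\abs s(K^2+\sigma^2)}\lesssim\ell .
\]
On the other hand, \eqref{eq:b} and \eqref{eq:E1} give
\[
\int_t^{t'}\!\!\int_\cR\frac{\abs s(K^2+\sigma^2)}b\lesssim\ell h^{-4/3}.
\]
We apply the Cauchy--Schwarz inequality and sum over the $\cO(\ell)$
dyadic values of $t$ in $[h,T/h]$. The result is
\begin{equation}\label{eq:S}
\int_h^{T/h}\!\!\int S\lesssim\ell^2h^{-2/3}.
\end{equation}

\emph{The term $qg_y$.} On $\cR$, put
$\Theta=\int_{h^4}^{\rho}\min(1,\Gamma/r)\,dr$. Then
\[
0\le\Theta\lesssim\min(\abs s,\Gamma\ell),\qquad
\Theta_y=\min(\rho,\Gamma)\,(\lambda_y/\lambda-g_y).
\]
At a fixed time, $s$ has one sign on each component of $\cR$, and $\Theta$
vanishes at its ends. By \eqref{eq:g},
$\abs{g_y}\le\sgn(s)\vartheta(w)g_y+C\abs s$. We multiply by $\abs q$,
integrate by parts and use \eqref{eq:pt1}:
\begin{align*}
\int\abs{qg_y}
&\lesssim\int_\cR\Bigl(\abs{q\lambda_y/\lambda}+\Theta\abs{\mu_y}
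+(\Theta+\Gamma)\abs{\mu s}\Bigr)\\
&\lesssim\int\Bigl(\Gamma\Phi+S+\Gamma\ell(\abs s+\abs{\lambda_y})\Bigr).
\end{align*}
The lemma now follows from \eqref{eq:Phi}, \eqref{eq:S} and
$\iint\abs{\lambda_y}\lesssim\ell^{1/2}/h$.
\end{proof}

The next lemma shows what $M$ controls on a short interval. We need a
substitute for $f(w)_y$ which has no peaks where $b$ changes abruptly, so
we define
\[
b^*(y)=\max_{\abs{y'-y}\le32}b(w(y')),\qquad \alpha=f'(w)/b^*,\qquad
\tau=\alpha\lambda .
\]
By \eqref{eq:b}, $\abs\alpha\le2$.

\begin{lemma}\label{lem:local}
Fix $t$. Let $I=(y_0,y_1)$ have length at most $32$, and suppose that
$\lambda^*/2\le\abs\lambda\le\lambda^*$ on $I$, where $\lambda^*\ge2h^2$.
Put $m=\int_I\abs s$ and $\cE=(\Gamma+m)\int_IM$. Then
\begin{equation}\label{eq:I1}
(\osc_I\lambda)^2\lesssim\lambda^*\cE .
\end{equation}
Suppose also that $\abs I\ge1/20$. Let $\alpha_0=\alpha(y_0)$, and let $l$
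be the affine function which equals $\lambda$ at $y_0$ and $y_1$. Then
\begin{gather}
\int_I\abs{f(w)_y-\alpha_0\lambda}+\sup_{\bar I}\abs{\tau-\alpha_0\lambda}
\lesssim\cE,\label{eq:I2}\\
\sup_I\abs{\lambda-l}\lesssim\cE .\label{eq:I3}
\end{gather}
\end{lemma}

\begin{proof}
We have $I\subset\cR$. The sign of $\lambda$ plays no role, so let
$\lambda>0$. Since $(a+h)/b\le h+h^{2/3}\le\Gamma$,
\[
\Bigl(\int_I\abs{\lambda_y}\Bigr)^2\le
\int_I\Phi\ \int_I\frac{\lambda(\lambda+a+h)}b
\lesssim\lambda^*(m+\Gamma)\int_I\Phi ,
\]
which proves \eqref{eq:I1}.

Now let $\abs I\ge1/20$. Let $b_-$ and $b_+$ be the infimum and supremum
of $b$ on $I$, and put $\zeta=\int_I\abs{g_y}$. Then
\begin{equation}\label{eq:basic}
\lambda^*\lesssim mb_+,\qquad m+\zeta\le\inf_I\gamma\lesssim\int_IM .
\end{equation}
For $0<b_1\le b_2$ we have
\[
\min(1,b_2)\Bigl(1-\frac{b_1}{b_2}\Bigr)\le2\log\frac{1+b_2}{1+b_1}.
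\]
Moreover $\abs{f'}\lesssim\min(1,b^*)$ and
$\abs{\partial_y\log(1+b)}\lesssim\abs s+\abs{g_y}$. It follows that on
$\bar I$
\[
\abs{f'-\alpha_0b}+\abs{\alpha-\alpha_0}\min\bigl(b^*,b^*(y_0)\bigr)
\lesssim\inf_I\gamma .
\]
Since $b^*\ge b_+$ on $\bar I$, this and \eqref{eq:basic} give
\eqref{eq:I2}.

For \eqref{eq:I3}, note that
$\sup_I\abs{\lambda-l}\le\osc_I(\lambda-cy)$ for any constant $c$. By
\eqref{eq:pt1}, it suffices to bound either $\lambda^*$ or
$\int_I\abs{\mu s-c}$ by $C\cE$.

Suppose first that $\zeta\ge1$. If $\lambda^*\le2\Gamma$, then
$\lambda^*\le2\Gamma\zeta\lesssim\cE$. Otherwise $\lambda>\Gamma$. At
points where $\rho<\Gamma/2$ we then have $e^g>2$, so $b\ge e^g/2$ and
$s\le2\rho$. Hence $s\le2(1+s/\Gamma)\min(\rho,\Gamma)$ throughout $I$. By
\eqref{eq:pt2},
\[
\sup_I\abs q\le\int_I\abs{q_y}+\int_I\abs{qg_y}\lesssim\Gamma\int_IM,
\]
and so $\int_I\abs{\mu s}\lesssim(1+m/\Gamma)\sup_I\abs q\lesssim\cE$.

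Suppose next that $\zeta<1$. Since $b=\beta+e^g-1$,
\begin{equation}\label{eq:oscb}
b_+-b_-\le Cm+2\zeta(1+b_-).
\end{equation}
If $b_+\ge6b_-$, this gives $b_+\lesssim m+\zeta$, and
$\lambda^*\lesssim\cE$ by \eqref{eq:basic}. If $b_+<6b_-$, then $s$ is
comparable to $m$ on $I$. The number
$\mu_0=(\lambda(y_1)-\lambda(y_0))/m$ satisfies
$\abs{\mu_0}\lesssim b_+\lesssim1/h$, so it is a value of $\mu$ on $I$ by
Cauchy's mean value theorem. With $c=\mu_0s(y_0)$ we get
\[
\int_I\abs{\mu s-c}\lesssim m\int_I\abs{\mu_y}
+\abs{\mu_0}m\,\frac{\osc_I\lambda}{\lambda^*}
+\abs{\mu_0}m\,\frac{b_+-b_-}{b_+}.
\]
The first term is $\cO(\cE)$ by \eqref{eq:pt1}. So is the second, by
\eqref{eq:I1}, since $\abs{\mu_0}m\le\osc_I\lambda$. By \eqref{eq:oscb},
the third is at most $Cm(m+\zeta)+2\abs{\mu_0}m\zeta$. If $b_+\le1$, this
is $\cO(\cE)$. If $b_+>1$, then $\rho\gtrsim m$, so
$m\lesssim(1+m/\Gamma)\min(\rho,\Gamma)$ and
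\[
\abs{\mu_0}m\zeta\lesssim m\int_I\abs{\mu_y}
+(1+m/\Gamma)\int_I\abs{qg_y}\lesssim\cE .\qedhere
\]
\end{proof}

\subsection{A convex family of distances}
For an integer $n\ge0$, put
\[
U_j=\min(u_j,\dots,u_{j+n}),\qquad W(y)=\max_{[y,y+n]}w,
\]
\[
\cF_j=\cF(U_j,U_{j+1}),\qquad \Lambda=B(W)_y,\qquad V=f(W)-\Lambda .
\]
The functions $W$ and $B(W)$ are semiconvex. Thus $\Lambda\in BV$, and the
singular part of its derivative is nonnegative. Let $\kappa_n$ be the jump
part of this derivative.

The one-sided derivatives of $W$ at $y$ are the extreme values of $w_y$
over the maximum points in $[y,y+n]$. For $n\ge1$, a positive value can
only come from $y+n$, and a negative one only from $y$. This has three
consequences.
\begin{itemize}
\item If $W_y(y)>0$, then $y+n$ is the only maximum point, and
$W=w(\cdot+n)$ near $y$. We set $y^*=y+n$.
\item If $W_y(y)<0$, then $y$ is the only maximum point, and $W=w$ near
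$y$. We set $y^*=y$.
\item At a jump, $\Lambda(y-)\le0\le\Lambda(y+)$.
\end{itemize}

At every point, $W$ touches a translate of $w$ from above, and $U$ touches
a translate of $u$ from below. By \eqref{eq:scaled} and the monotonicity
of $\cF$, we therefore have for almost every $t$
\begin{equation}\label{eq:subsuper}
W_t\,dy+d\kappa_n\le-dV,\qquad \dot U_j\ge-(\cF_j-\cF_{j-1}).
\end{equation}
Let $C_0\ge1$ bound the sum of the variations of $\bar u$ and $w$ over a
period. Then $Q(n)=\int W-\sum_jU_j$ satisfies
\begin{equation}\label{eq:Q}
0\le Q(n)\le C_0n,\qquad -\dot Q(n)\ge\int d\kappa_n\ge0 .
\end{equation}

Let $\omega(y)=e^{-\abs y/R}/(2R)$, where $R$ is a large absolute
constant. In particular, $\omega$ varies by less than one percent on every
interval of length $40$. Define
\[
\omega_j(y)=\omega(y-j-\tfrac12),\qquad
\varphi_j(y)=\int_0^1\omega_j(y+r)\,dr,
\]
\[
\omega_j^\pm(y)=\int_0^1(1-r)\,\omega_j(y\pm r)\,dr,\qquad
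\omega_j^0(y)=\frac12\int_0^1r(1-r)\,\omega_j(y+r)\,dr .
\]
The $\varphi_j$ form a partition of unity, and
\begin{equation}\label{eq:kernels}
\begin{aligned}
\varphi_j'&=\omega_{j-1}-\omega_j,&\qquad
\varphi_j&=\omega_j^++\omega_{j-1}^-,\\
(\omega_j^+)'&=\varphi_j-\omega_j,&
(\omega_j^-)'&=\omega_j-\varphi_{j+1}.
\end{aligned}
\end{equation}
Our distances are
\[
G(n)=\sum_j\int_\R\varphi_j\,(U_j-W)_+\,dy
=\sum_j\int_\R\varphi_j\,(W-U_j)_+\,dy-Q(n).
\]
They are Lipschitz continuous in time. With $\chi_j=\one_{\{W>U_j\}}$, the
second expression and \eqref{eq:subsuper} give
\begin{equation}\label{eq:Gdot}
\dot G(n)\le\cD(n)-\dot Q(n),\qquad
\cD(n)=\sum_j\int_\R\varphi_j\chi_j\bigl((\cF_j-\cF_{j-1})\,dy-dV\bigr).
\end{equation}

Write $G''(n)=G(n+1)-2G(n)+G(n-1)$. Let $E_j$ be the set of $y\in\R$ such
that $W(y)$ lies strictly between $U_j$ and $U_{j+1}$, and $W_y(y)$ exists
and has the sign of $U_{j+1}-U_j$.

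\begin{lemma}\label{lem:convex}
We have $0\le G(n)-G(n+1)\le C_0$, and for $n\ge1$
\begin{equation}\label{eq:pair}
G''(n)\ge\frac13\sum_j\int_{E_j}\omega_j\abs{W_y}\,dy\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from the bounds on the variation. For the
second, observe that
\begin{align*}
G(n)&=\int_\R\omega(z)\int\Bigl(\min_{[x,x+n]}\bar u
-\max_{[x,x+n]}w(\cdot+z)\Bigr)_+dx\,dz\\
&=\text{const}+\int_\R\!\int_\R\omega(z)\sum_X(\abs X-n)_+\,d\xi\,dz .
\end{align*}
Here $X$ runs, modulo the period, over the bounded components of
\[
\{x:\ w(x+z)<\xi<\bar u(x)\}.
\]
The constant accounts for those $(\xi,z)$ for which this set is all of
$\R$. The second difference of $(\abs X-n)_+$ is
$\bigl(1-\bigl|\abs X-n\bigr|\bigr)_+$, which is nonnegative.

Let $y\in E_j$, $\xi=W(y)$ and $U_j<U_{j+1}$. Then
\begin{equation}\label{eq:run}
u_j<\xi<\min(u_{j+1},\dots,u_{j+n+1}),
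\end{equation}
while $w<\xi$ on $[y,y+n)$ and $w(y+n)=\xi$. Hence, for
$z=y-j-\frac12+r$ with $0<r<1$, the interval
$(j+\frac12,\,j+\frac12+n-r)$ is one of the components $X$. Integrating in
$r$, we obtain the contribution $\omega_j^+(y)$ at the level $\xi$.

If $U_j>U_{j+1}$, we take $z=y-j-\frac12-r$ and
$X=(j+\frac12+r,\,j+\frac12+n)$, and obtain $\omega_j^-(y)$. For given
$\xi$ and $z$, different pairs $(j,y)$ give different components. Since
$\omega_j^\pm\ge\omega_j/3$, integration in $\xi$ proves \eqref{eq:pair}.
\end{proof}

\subsection{The consistency error}
The main step is to show that $\cD(n)$ is small at those $n$ where $G$ has
no corner.

\begin{lemma}\label{lem:main}
Fix $t$, and let $\cC$ be the set of integers $n\in[1,3\delta]$ with
$G''(n)<2C_0\Gamma$. Then
\begin{equation}\label{eq:key}
\sum_{n\in\cC}\cD(n)_+\lesssim\Gamma\ell\int M\,dy
+\sum_{n=1}^{3\delta}\int d\kappa_n .
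\end{equation}
\end{lemma}

\begin{proof}
The proof does not use the equation for $u_j$. We may therefore assume
that no $u_j$ is a critical value of $w$, or the value of some $W$ at a
corner. Indeed, by Sard's theorem this holds for the sequence $u_j+\eps$
for almost every $\eps$, and both $\cD(n)$ and $G''(n)$ converge as
$\eps\downarrow0$. Thus $W$ crosses the level $U_j$ transversally, and
$d\chi_j$ is a sum of point masses with the signs of $W_y$.

\emph{Step 1: decomposition into cells.} We integrate and sum by parts in
\eqref{eq:Gdot}, using \eqref{eq:kernels}. This gives
$\cD(n)=\sum_j\Pi_j$, where
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi_j={}&\int_\R(V-\cF_j)\bigl(\omega_j(\chi_{j+1}-\chi_j)\,dy
+\omega_j^+\,d\chi_j+\omega_j^-\,d\chi_{j+1}\bigr)\\
&+\int_\R\tau(y^*)\bigl(\omega_j^0\,d\chi_j
-\omega_{j+1}^0\,d\chi_{j+1}\bigr).
\end{aligned}
\end{equation}
The second line sums to zero over $j$. We have added it to cancel the
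leading error of the first.

We have $\abs{\tau(y^*)}\le2\abs{\Lambda(y)}$. Also, up to one percent,
$\omega_j^\pm$ equals $\omega_j/2$, while $\omega_j^0$ and
$\omega_{j+1}^0$ equal $\omega_j/12$. If $U_j=U_{j+1}$, then
$V-\cF_j=-\Lambda$ at the crossings, and so $\Pi_j\le0$. The cases
$U_j<U_{j+1}$ and $U_j>U_{j+1}$ are exchanged by the reflection
$y\mapsto-y$, $f\mapsto-f$, $\cF(u,v)\mapsto-\cF(v,u)$. In Steps 2--5 we
therefore assume $U_j<U_{j+1}$, and we drop the index $j$ from the
kernels.

Let $(y_0,y_1)$ be a component of $\{U_j<W<U_{j+1}\}$, and let $\Pi$ be
its contribution to $\Pi_j$, including the point masses at its ends. By
the monotonicity of $\cF$,
\[
p:=f(W)-\cF_j\ge0\quad\text{on }[y_0,y_1].
\]
Put $\varsigma_i=\sgn W_y(y_i)$. Then
\begin{equation}\label{eq:crude}
\Pi\le\int_{y_0}^{y_1}\omega\,(\Lambda-p)\,dy
+\sum_{i=0,1}\Bigl(\varsigma_i\,\omega^\pm p
-\tfrac14\,\omega\abs\Lambda\Bigr)(y_i),
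\end{equation}
with $\omega^+$ at the level $U_j$ and $\omega^-$ at the level $U_{j+1}$.
If the component is all of $\R$, the sum is absent.

If $y_1-y_0\ge16$, we divide the component into intervals $I$ with lengths
in $[16,32]$. Otherwise we let $I=(y_0,y_1)$. For each $I$, let $\omega_I$
be the value of $\omega$ at its midpoint, and set
\[
m_I=\int_I(W_y)_+\,dy,\qquad
\cE(I)=(\Gamma+m_I)\int_{I\cap E_j}M(y^*)\,dy+\kappa_n(I).
\]
Note that $m_I^2\le\cE(I)$. We shall prove
\begin{equation}\label{eq:cell}
\Pi\lesssim\sum_I\omega_I\,\cE(I).
\end{equation}

\emph{Step 2: two observations.} Let
$\lambda^*=\operatorname{ess\,sup}_I\Lambda_+$. Call $I$ \emph{regular} if
$\lambda^*\ge2h^2$ and $\Lambda\ge\lambda^*/2$ almost everywhere on $I$.
On a regular interval, $W=w(\cdot+n)$, and Lemma~\ref{lem:local} applies
to $I+n$. We claim that
\begin{equation}\label{eq:irreg}
\int_I\Lambda_+\lesssim\cE(I)\quad\text{if $I$ is not regular.}
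\end{equation}
If $\lambda^*<2h^2$, this follows from $M\ge h$. Otherwise, move within
$I$ from a point where $\Lambda>\frac34\lambda^*$ towards one where
$\Lambda<\frac12\lambda^*$. Either $\Lambda$ reaches $\frac12\lambda^*$
continuously, or we first meet a jump of size at least $\frac12\lambda^*$.
In the first case, \eqref{eq:I1} on the interval traversed gives
$\lambda^*\lesssim\cE(I)$. In the second, $\lambda^*\le2\kappa_n(I)$.

Next, suppose that $y_i$ is an end point of $I$ and $\varsigma_i=1$. Since
$\abs{f'}\le2b$, we have $\abs{f(W(y))-f(W(y_i))}\le2\int_I\Lambda_+$ for
$y\in I$. Therefore
\begin{equation}\label{eq:end}
p(y_i)\le\frac1{\abs I}\int_Ip+2\int_I\Lambda_+ .
\end{equation}

\emph{Step 3: long components.} Let $y_1-y_0\ge16$. By \eqref{eq:crude}
and \eqref{eq:end},
\[
\Pi\le\sum_I\omega_I\Bigl(4\int_I\Lambda_+-\frac12\int_Ip\Bigr).
\]
For the intervals which are not regular we use \eqref{eq:irreg}. Let
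$I=(y',y'')$ be regular. Monotonicity gives $\cF_j\le\cF(W(y'),W(y''))$.
By \eqref{eq:cons} and \eqref{eq:I2}, it follows that on $I$
\[
p(y)\ge\Bigl(1+\frac{\alpha_0}2\Bigr)\int_{y'}^y\Lambda
+\Bigl(1-\frac{\alpha_0}2\Bigr)\int_y^{y''}\Lambda-C\cE(I).
\]
Since $\abs{\alpha_0}\le2$ and $\abs I\ge16$, we obtain
\[
\int_Ip\ge\tfrac12\lambda^*\abs I^2-C\cE(I)\ge8\int_I\Lambda-C\cE(I).
\]
This proves \eqref{eq:cell}.

\emph{Step 4: short components.} Let $I=(y_0,y_1)$ have length less than
$16$. If $\varsigma_0=\varsigma_1=-1$, then \eqref{eq:crude} gives
$\Pi\lesssim\omega_I\int_I\Lambda_+$. If $\varsigma_0=-\varsigma_1$, then
both ends lie at the same level. The two end terms containing $p$ then add
up to at most $R^{-1}\omega_I\abs I\,p(y_0)$, and \eqref{eq:end} gives the
same bound for $\Pi$. In both cases $I$ is not regular, so
\eqref{eq:cell} holds.

Now let $\varsigma_0=\varsigma_1=1$, so that $W(y_0)=U_j$ and
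$W(y_1)=U_{j+1}$. By \eqref{eq:b} and \eqref{eq:cons},
$p\le2\int_I\Lambda+Cm_I^2$. Hence
\[
\Pi\le\omega_I\Bigl(4\int_I\Lambda_++Cm_I^2
-\tfrac15\Lambda(y_0)-\tfrac15\Lambda(y_1)\Bigr).
\]
This gives \eqref{eq:cell} if $I$ is not regular, and also if $I$ is
regular and $\abs I\le1/20$.

\emph{Step 5: the second order cancellation.} It remains to treat a
regular component, which after a translation is $I=(0,d)$, with
$1/20<d<16$. We return to the exact expression \eqref{eq:Pi}. Define the
functional
\[
\nu(\phi)=\omega^+(0)\phi(0)+\omega^-(d)\phi(d)-\int_0^d\omega\phi\,dy .
\]
By \eqref{eq:cons}, \eqref{eq:I2} and \eqref{eq:I3}, we make an error
$\cO(\omega_I\cE(I))$ if we drop the remainder in \eqref{eq:cons}, replace
$f(W)_y$ and $\tau(y^*)$ by $\alpha_0\Lambda$, and then replace $\Lambda$
by its interpolant $l(y)=l_0+l_1y$. This turns $\Pi$ into
\begin{align*}
\tilde\Pi={}&\nu\Bigl(\int_0^dl-l(y)+\alpha_0\int_0^yl
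-\frac{\alpha_0}2\int_0^dl\Bigr)\\
&+\alpha_0\bigl(l(0)\,\omega^0(0)-l(d)\,\omega^0(d-1)\bigr)
=:l_0\,\pi_0(d)+l_1\,\pi_1(d).
\end{align*}
For $d=1$ and a quadratic $\phi$ we have $\nu(\phi)=\phi''\omega^0(0)$.
Hence $\tilde\Pi=0$ when $d=1$, and
$\abs{\pi_1(d)}\lesssim\omega_I\abs{d-1}$. Furthermore,
\[
\pi_0(d)=(d-1)\,\nu(1)+\alpha_0\Psi(d),\qquad
\Psi(d)=\nu(y-d/2)+\omega^0(0)-\omega^0(d-1).
\]
Put $\bar\omega(y)=\int_{y-1}^y\omega$. By \eqref{eq:kernels},
$\nu(1)=-\int_1^d\bar\omega$, and
\begin{align*}
2\Psi'(d)&=\omega^-(d)-\omega^+(0)-d\,\bar\omega(d)+\int_0^d\omega
-\int_0^1(2r-1)\,\omega(d-1+r)\,dr,\\
2\Psi''(d)&=2(\omega-\bar\omega)(d)-d\,\bar\omega'(d)
-\int_0^1(2r-1)\,\omega'(d-1+r)\,dr .
\end{align*}
Thus $\Psi(1)=\Psi'(1)=0$, and $\abs{\Psi''}$ is at most an absolute
constant times $\omega_I/R$. We now fix $R$ so large that
$\pi_0(d)\le-\frac14\omega_I(d-1)^2$. Since $l_0\ge\lambda^*/2$ and
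$\abs{l_1}\le20\osc_I\Lambda$,
\[
\tilde\Pi\le\omega_I\Bigl(-\frac{\lambda^*}8(d-1)^2
+C\abs{d-1}\osc_I\Lambda\Bigr)
\lesssim\omega_I\frac{(\osc_I\Lambda)^2}{\lambda^*}.
\]
By \eqref{eq:I1}, this completes the proof of \eqref{eq:cell}.

\emph{Step 6: summation.} Let $n\in\cC$. By \eqref{eq:pair},
$\omega_Im_I\lesssim\Gamma$ for every $I$. Since also $\omega_I\le1$ and
$m_I\lesssim1$, we have
\[
\omega_I(\Gamma+m_I)\lesssim\min(\Gamma,\omega_I).
\]
This is the point at which the shock layers are discounted. From
\eqref{eq:cell} we now get
\begin{equation}\label{eq:almost}
\cD(n)_+\lesssim\sum_j\int_{E_j}\min\bigl(\Gamma,\omega_j(y)\bigr)
M(y^*)\,dy+\int d\kappa_n .
\end{equation}

We sum this over $n$. For a cell with $U_j<U_{j+1}$, put $i=j+n$, so that
$\omega_j(y)=\omega_i(y^*)$. By \eqref{eq:run}, $j$ is the largest index
not exceeding $i$ with $u_j<w(y^*)$. So $i$ and $y^*$ determine $n$. For a
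cell with $U_j>U_{j+1}$, put $i=j$, so that again
$\omega_j(y)=\omega_i(y^*)$. Then $j+n+1$ is the first index $k>i$ with
$u_k<w(y^*)$, and $n$ is again determined. The first terms on the right of
\eqref{eq:almost} therefore add up to at most
\[
2\sum_{i=1}^P\int_\R\min(\Gamma,\omega_i)\,M\,dy
\lesssim\Gamma\ell\int M\,dy .\qedhere
\]
\end{proof}

\subsection{Conclusion}
We touch the graph of $G$ from above with parabolas, and average over
their centres. Define
\[
Y(t)=\frac1\delta\int_{2\delta}^{3\delta}\max_{n\ge0}
\Bigl(G(n)-\frac{C_0\Gamma}2(n-z)^2\Bigr)dz .
\]
By Lemma~\ref{lem:convex}, $\abs{Y-G(0)}\lesssim\delta$. Since $\bar u$
and $w$ have the same mean, $G(0)=\frac12\int\abs{\bar u-w}+\cO(1)$.

Suppose that the maximum is attained at $n$. Comparison with $n+1$ gives
the right-hand inequality in
\[
n-\frac12+\frac{G(n-1)-G(n)}{C_0\Gamma}\le z\le
n+\frac12+\frac{G(n)-G(n+1)}{C_0\Gamma}.
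\]
It implies $n\ge\delta$. Comparison with $n-1$ then gives the left-hand
inequality, and $n\le3\delta$. The two inequalities confine $z$ to an
interval of length $1-G''(n)/(C_0\Gamma)$. Hence $n\in\cC$. Moreover,
since $G$ is convex, each $n$ is a maximum point for a set of $z$ of
measure at most one. By \eqref{eq:Gdot}, \eqref{eq:key} and \eqref{eq:Q},
we conclude that for almost every $t$
\[
\dot Y\le\frac1\delta\sum_{n\in\cC}\bigl(\dot G(n)\bigr)_+
\lesssim\frac{\ell}{\delta^2}\int M\,dy
-\frac1\delta\sum_{n=1}^{3\delta}\dot Q(n).
\]
We integrate from $h$ to $t$, and use Lemma~\ref{lem:global} and
\eqref{eq:Q}:
\[
Y(t)-Y(h)\lesssim\frac{\ell^3h^{-2/3}}\delta+\delta\lesssim\delta .
\]
For $t\le h$ we have $\int\abs{\bar u-w}\lesssim\ell^{1/2}$, by
\eqref{eq:wt} and the bound $\sum_j\abs{\dot u_j}\lesssim1/h$. This proves
\eqref{eq:goal}. In the original variables the error is
$\cO(h\delta)=\cO(h^{2/3}\ell^{3/2})$.

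Apart from the upper bound on $a$, assumptions \ref{A2} and \ref{A3} on
the diffusion and the crossings entered only in \eqref{eq:g} and in the
choice of $\psi$ for \eqref{eq:E2}. Both are uniform for constant
$a=\eta\in[0,1]$. The main theorem is proved. \qed

\section{A two-dimensional test}\label{sec:test}

The formal derivation of the modified equation is the same in every
dimension, so it is natural to ask whether the theorem is too. Consider
\begin{equation}\label{eq:2d}
u_t+(u^2/2)_x+(u^2/2)_y=0 ,
\end{equation}
and let $\uDx$ be given by the semi-discrete Godunov scheme on a square
grid with mesh size $h=\Dx$ and a vertex at the origin. The modified
equation is
\begin{equation}\label{eq:2dmod}
w_t+(w^2/2)_x+(w^2/2)_y=\frac h4\,\Delta\bigl(w\abs w\bigr).
\end{equation}
The corresponding one-dimensional scheme satisfies the main theorem, with
a constant which is uniform on bounded sets of $L^\infty\cap BV$.

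\begin{proposition}
There are constants $c,C>0$ such that for every small $h$ there is a $u_0$
with $\abs{u_0}\le1$ and $\abs{u_0}_{BV(\R^2)}\le C$ for which
\[
\sup_{t\le1}\norm{\uDx(\cdot,t)-w(\cdot,t)}_{L^1([-1,1]^2)}\ge c\,h^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $d=h\lceil h^{-1/2}\rceil$. Put $u_0=1$ where
$\lfloor x/d\rfloor+\lfloor y/d\rfloor<0$, and $u_0=-1$ elsewhere. The
ordered pairs of values in neighbouring cells are $(1,1)$, $(1,-1)$ and
$(-1,-1)$, and Godunov's flux equals $1/2$ for each. Hence $\uDx=u_0$ for
all $t$.

In the variables $r=x+y$ and $z=x-y$, the discontinuity is the curve
$r=\operatorname{dist}(z,2d\mathbb Z)$. The solution $w$ is $2d$-periodic
in $z$, and \eqref{eq:2dmod} reads
\[
w_t+(w^2)_r=\frac h2\,(\partial_r^2+\partial_z^2)\bigl(w\abs w\bigr).
\]
Let $\langle\cdot\rangle$ denote the integral over $\abs r\le1$ of the
mean in $z$, and put $E=\sup_{t\le1}\langle\abs{w-u_0}\rangle$. Take
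$\phi=\chi(r)\cos(\pi z/d)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$
on $[-\frac12,\frac12]$. Then $\langle u_0\phi\rangle=-4d/\pi^2$ and
$\langle\phi_r\rangle=\langle u_0\phi_{rr}\rangle=0$. The equation gives
\[
\langle(w(\cdot,1)-u_0)\phi\rangle=\int_0^1\Bigl\langle w^2\phi_r
+\frac h2\,w\abs w\Bigl(\phi_{rr}-\frac{\pi^2}{d^2}\phi\Bigr)
\Bigr\rangle\,dt .
\]
The left-hand side is $\cO(E)$. Since $h\le d^2$, replacing $w$ by $u_0$
on the right makes an error $\cO(E)$, and the resulting value is $2h/d$.
Thus $E\ge c\,h^{1/2}$.

Finally, set $u_0=0$ outside a large fixed square. The total variation is
then bounded independently of $h$. All diffusion coefficients are
$\cO(h)$, so for a large constant $K$ both problems are $L^1$ contractive
with the weight $\exp\bigl(-\abs{\log h}(\sqrt{1+x^2+y^2}+Kt)\bigr)$.
Hence, if the square is large enough, the truncation changes both
solutions by $\cO(h)$ in $L^1([-1,1]^2)$ for $t\le1$.
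\end{proof}

In this example the modified equation smooths the shock front in the
tangential direction, and the scheme does not. In one dimension a shock
has no tangential direction, and the main theorem shows that errors made
inside the layers do not accumulate to the order $\Dx^{1/2}$.

\end{document}
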